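\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cay}{{\rm Cay}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Groups having no cospectral Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all $n$ for which cospectral circulant graphs on $n$ vertices are isomorphic. These are the primes, the numbers $1,8,12,16,18,27$, and the products $pq$ where each factor is $2$, $3$ or a safe prime. We prove that only finitely many non-cyclic groups have the corresponding property. We also prove that almost every circulant graph is determined by its spectrum among circulant graphs.
\end{abstract}

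\maketitle

\section*{Introduction}

Two circulant graphs of prime order which have the same eigenvalues are isomorphic. This was found in 1970 by Djokovi\'c \cite{dj} and by Elspas and Turner \cite{et}, and it raises the question of which other orders behave in this way.

The companion question, where one asks whether isomorphic circulant graphs must be related by a multiplier, was settled by Muzychuk in \cite{mu}. For the spectral question there are partial results, of two kinds:
\begin{enumerate}
\item Counterexamples. The first ones are in \cite{et}. Godsil, Holton and McKay found one on $20$ vertices \cite{ghm}, and further constructions are given by M\"onius \cite{mo} and, for directed graphs, by Brown \cite{br}.
\item Positive results for special graphs. Small valency is treated by Mans, Pappalardi and Shparlinski \cite{mps} and in \cite{br}. For integral spectrum, see M\"onius and So \cite{ms}.
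\end{enumerate}

The question makes sense for any finite group. We call $G$ rigid if cospectral Cayley graphs of $G$ are isomorphic. Non-rigid dihedral groups were found by Babai \cite{b2}, and non-rigid simple groups by Lubotzky, Samuels and Vishne \cite{lsv}.

Abdollahi, Janbaz and Jazaeri ask in \cite{ajj} which groups are Cay-DS. This is a stronger property, where the second graph may be a Cayley graph of any group. They obtain restrictions on the Sylow subgroups, and settle the dihedral groups of order $2p$. See \cite{lz} for a survey.

Our answer involves the safe primes, meaning the primes $p$ such that $(p-1)/2$ is prime. We add $2$ and $3$ to them, and write:
$$\mathcal P=\{2,3,5,7,11,23,47,59,83,\ldots\}$$

We obtain three results:
\begin{enumerate}
\item The group $\Z_n$ is rigid if and only if $n$ is prime, or $n=pq$ with $p,q\in\mathcal P$ not necessarily distinct, or $n\in\{1,8,12,16,18,27\}$. This settles the question for circulant graphs.
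\item There are only finitely many non-cyclic rigid groups, and hence only finitely many non-cyclic Cay-DS groups.
\item As $n\to\infty$, almost every circulant graph on $n$ vertices is determined by its spectrum among circulant graphs. This is the circulant analogue of the conjecture, discussed by van Dam and Haemers in \cite{dh}, that almost all graphs are determined by their spectrum.
\end{enumerate}

The positive statements come from the action of the Galois group on the eigenvalues, combined with congruences between them. Most of the negative ones come from a single switching operation, which applies a multiplier to one part of the connection set and leaves the other part in place.

Two points are left open:
\begin{enumerate}
\item We do not list the non-cyclic rigid groups. There are some, such as the dihedral group of order $22$ \cite{ajj}. We show that their orders have no prime factor above $139$.
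\item For the Cay-DS property, our classification omits finitely many groups, and also the cyclic groups of order $pq$ with $p,q\in\mathcal P$ and $q\mid p-1$. These are rigid, but we have not compared their graphs with those of the non-abelian group of the same order.
\end{enumerate}

Section 1 contains preliminaries. We construct rigid groups in 2 and non-rigid ones in 3--4, we study random circulant graphs in 5, and we prove the classification in 6.

\section{Cayley graphs}

All groups are finite, and all graphs are simple and undirected. Two graphs are cospectral if their adjacency matrices have the same eigenvalues, with the same multiplicities.

\begin{definition}
Let $G$ be a group.
\begin{enumerate}
\item A connection set is a subset $S\subset G-\{1\}$ satisfying $S^{-1}=S$.
\item The graph $\Cay(G,S)$ has vertex set $G$, with $x\sim y$ when $x^{-1}y\in S$.
\item $G$ is rigid if any two cospectral graphs $\Cay(G,S)$, $\Cay(G,T)$ are isomorphic.
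\end{enumerate}
\end{definition}

We identify a subset of $G$ with its characteristic function, viewed in the group ring. We call two connection sets cospectral when their graphs are.

The following argument is taken from \cite{lsv}, \cite{ajj}.

\begin{proposition}
Subgroups and quotients of a rigid group are rigid.
\end{proposition}

\begin{proof}
For $S\subset H\subset G$, the graph $\Cay(G,S)$ consists of $[G:H]$ copies of $\Cay(H,S)$. This gives the first assertion.

Pulling back a connection set from $G/H$ replaces each vertex by $|H|$ vertices having the same neighbors. The eigenvalues are multiplied by $|H|$, and zeros are added. The original graph is recovered by grouping the vertices according to their neighborhoods, and dividing the size of each class by $|H|$. This gives the second assertion.
\end{proof}

We will use three tools for telling graphs apart. The first is a triangle count. For $s\in S$ let $t_S(s)$ be the coefficient of $s$ in $S^2$, which is the number of triangles containing the edge $\{1,s\}$. The following number is an isomorphism invariant:
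$$\Delta(S)=\sum_{s\in S}t_S(s)^2$$

The second is a form of the Sylow argument of Babai \cite{b1}.

\begin{lemma}
Let $X,Y$ be isomorphic edge-colored graphs on the same vertex set, in which one color forms a connected spanning graph of valency less than a prime $p$. Let $P$ be a $p$-group of automorphisms of both, acting freely, with a number of orbits prime to $p$. Then some isomorphism $X\to Y$ normalizes $P$.
\end{lemma}

\begin{proof}
An automorphism of $p$-power order which fixes a vertex fixes its neighbors in the given color, and so is trivial. Thus every $p$-group of automorphisms acts freely, and $P$ is a Sylow subgroup of ${\rm Aut}(Y)$. For an isomorphism $f:X\to Y$, the group $fPf^{-1}$ is therefore conjugate to $P$ in ${\rm Aut}(Y)$.
\end{proof}

The third is due to Alspach and Parsons \cite{ap} for $\Z_{pq}$, and to Godsil \cite{go} for $\Z_p^2$.

\begin{theorem}
Let $G=\Z_{pq}$ or $G=\Z_p^2$, where $p,q$ are distinct primes. If $\Cay(G,S)$ and $\Cay(G,T)$ are isomorphic, then an automorphism of $G$ maps $S$ to $T$.
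\end{theorem}

\section{Cyclic groups}

We regard an integer-valued function $X$ on $\Z_n$ as a polynomial modulo $z^n-1$, and for an $n$-th root of unity $w$ we write $X(w)$ for the value of this polynomial. The eigenvalues of the circulant graph $\Cay(\Z_n,S)$ are the numbers:
$$S(w)=\sum_{s\in S}w^s$$

For a unit $u$ we define $X^{(u)}$ by $X^{(u)}(z)=X(z^u)$. Thus $S^{(u)}$ is the set $uS$, and its graph is isomorphic to that of $S$. For $m\mid n$ we denote by $X_m$ the function on $\Z_m$ obtained by summing $X$ over the fibers of $\Z_n\to\Z_m$.

We put $\zeta_d=e^{2\pi i/d}$ and $\lambda_d(S)=S(\zeta_d)$, and we call $\varphi(d)$ the weight of $d$. Arguments based on these weights are familiar for integral spectra, see \cite{ms}.

\begin{lemma}
Let $S,T\subset\Z_n$ be cospectral.
\begin{enumerate}
\item We have $|S|=|T|$. For each Galois conjugacy class $c$, the total weight of the divisors $d>1$ with $\lambda_d\in c$ is the same for $S$ and $T$.
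\item If $n$ is a prime power or a product of two primes, then $\lambda_d(S)$ and $\lambda_d(T)$ are conjugate for all $d\mid n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The largest eigenvalue is $\lambda_1(S)=|S|$, and the $\varphi(d)$ roots of order $d$ give conjugates of $\lambda_d(S)$.

(2) If $n$ is a prime power, or a product of two distinct odd primes, then the weights of the divisors $d>1$ can be ordered so that each exceeds the sum of the previous ones. Their subset sums are then distinct, and we apply (1).

Let $n=2p$ with $p$ odd. The only odd weight is that of $d=2$, so the spectrum determines $\lambda_2$, and the classes of $\lambda_p,\lambda_{2p}$ up to order. Assume that $\lambda_p(T)$ is conjugate to $\lambda_{2p}(S)$. Let $A,B\subset\Z_p$ be the images of the even and odd elements of $S$, so that $\lambda_{2p}(S)$ is conjugate to $A(\zeta_p)-B(\zeta_p)$. Then $T_p-(A-B)^{(u)}$ is a constant function, for some unit $u$. Its sum is $2|B|$, so $p$ divides $|B|$, and $B(\zeta_p)=0$. Thus the two classes coincide, and their order does not matter.
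\end{proof}

\begin{lemma}
Let $S,T\subset\Z_n$ satisfy $|S|=|T|$ and $\lambda_n(S)=\lambda_n(T)$.
\begin{enumerate}
\item If $n$ is a power of a prime $p$, then $T-S$ is constant on the fibers of $\Z_n\to\Z_{n/p}$.
\item If $n=pq$ with $p,q$ distinct primes, then $T-S$ is constant on the fibers of $\Z_n\to\Z_p$, or on those of $\Z_n\to\Z_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $T-S$ vanishes at all primitive $n$-th roots of unity. Fourier inversion gives (1), and in case (2) it shows that $T-S$ has the form $f(x)+g(y)$ on $\Z_p\times\Z_q$.

We can take $f,g$ integer-valued. From $q\sum f+p\sum g=0$ we get $p\mid\sum f$, so after moving an integer constant from $f$ to $g$, both sums vanish. If both functions were nonzero, then $f(x)+g(y)$ would take a value at least $2$, which is impossible.
\end{proof}

\begin{proposition}
If $n$ is prime, or $n=pq$ with $p,q\in\mathcal P$, then $\Z_n$ is rigid.
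\end{proposition}

\begin{proof}
Let $S,T$ be cospectral. By Lemma 2.1 we can multiply $T$ by a unit, so as to have $\lambda_n(T)=\lambda_n(S)$. For $n$ prime this gives $T=S$.

Let $n=pq$, and assume $T\neq S$. By Lemma 2.2, after exchanging $p,q$ if necessary, $T-S$ is the pullback of a nonzero function $f$ on $\Z_p$, with sum zero. Since $\lambda_p(S),\lambda_p(T)$ are conjugate and $|S|=|T|$, there is $u\in\Z_p^*$ such that:
$$S_p^{(u)}=T_p=S_p+qf$$

In particular $f(0)=0$ and $u\neq\pm1$. As $p\in\mathcal P$, the elements $u,-1$ generate $\Z_p^*$, so $S_p$ is constant modulo $q$ on $\Z_p^*$.

Over a point where $f\neq0$, the fiber is contained in $S$ or disjoint from it, so this constant is $0$. Thus every fiber over $\Z_p^*$ is full or empty, both for $S$ and for $T$.

Let $F\subset\Z_p^*$ be the set of full fibers of $S$. Our graphs are obtained from $\Cay(\Z_p,F)$ and $\Cay(\Z_p,uF)$ by substituting a graph on $q$ vertices for each vertex. Since $f(0)=0$, the substituted graph is the same in both cases, so they are isomorphic.
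\end{proof}

\begin{proposition}
The groups $\Z_8,\Z_{12},\Z_{16},\Z_{18},\Z_{27}$ are rigid.
\end{proposition}

\begin{proof}
The case $n=8$ follows from $n=16$.

(1) Let $(n,p,m)$ be $(16,2,8)$ or $(27,3,9)$. As above, we can assume that $T-S$ is the pullback of a nonzero function $f$ on $\Z_m$. For the proper divisors $d$ of $m$ the numbers $\lambda_d$ are rational, so Lemma 2.1 gives a unit $u$ such that:
$$S_m^{(u)}=T_m=S_m+pf$$

By changing its sign we can assume $u\equiv1$ modulo $m/p$. Then $u$ fixes the non-units of $\Z_m$, so $S,T$ contain the same multiples of $p$. Also $u\neq1$, so $u,-1$ generate $\Z_m^*$, and as before all fibers over $\Z_m^*$ are full or empty.

Let $\bar x\in\{0,\ldots,p-1\}$ be the residue of $x$ modulo $p$, and consider the permutation $x\mapsto x+(u-1)\bar x$ of $\Z_n$. It preserves the differences divisible by $p$, and multiplies the other ones by $u$ modulo $m$. It is therefore an isomorphism between our graphs.

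(2) Let $n=12$. Put $x_i=1$ if $i\in S$ and $x_i=0$ otherwise, and let $y=x_1+x_5$. We have:
\begin{align*}
\lambda_1,\lambda_2&=2(x_2+x_4)+x_6\pm2(y+x_3)\\
\lambda_3,\lambda_6&=-(x_2+x_4)+x_6\pm(2x_3-y)\\
\lambda_4&=2(x_4-x_2)-x_6\\
\lambda_{12}&=\sqrt3\,(x_1-x_5)+x_2-x_4-x_6
\end{align*}

The spectrum determines $\lambda_1,\lambda_2$, hence $x_6$, $x_2+x_4$ and $y+x_3$. It is integral exactly when $y$ is even, so it determines $x_3,y$, and then $\lambda_3,\lambda_6$. The remaining weights are $2$ and $4$, so it determines $\lambda_4$, and then $x_2,x_4$. Thus $T=S$ or $T=5S$.

(3) Let $n=18$, and let $A,B\subset\Z_9$ be the images of the even and odd elements of $S$. The eigenvalues are $A(w)\pm B(w)$ with $w^9=1$. The weights are $1,2,2,6,6$, and a subset sum determines how many weights of each size were used. So the spectrum determines $|A|,|B|$, the unordered pair $A(\zeta_3)\pm B(\zeta_3)$, and the unordered pair of classes of $A(\zeta_9)\pm B(\zeta_9)$.

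The integer $B(\zeta_3)$ lies in $[-3,3]$ and is congruent to $|B|$ modulo $3$. It can be $3$ only for $|B|=3$, and $-3$ only for $|B|=6$. Its sign is therefore determined as well. It follows that we know the intersections of $A,B$ with $\{0,3,6\}$, and the number of pairs $\pm1,\pm2,\pm4$ in each of them. If one of these two numbers is $0$ or $3$, then $S$ is determined up to a multiplier.

Otherwise let $\eta_k=\zeta_9^{2^k}+\zeta_9^{-2^k}$, with $k=0,1,2$, be the roots of $x^3-3x+1$. After applying a multiplier we have
$$A(\zeta_9)=a+\varepsilon\eta_0,\qquad B(\zeta_9)=b+\varepsilon'\eta_k$$
where the integers $a,b$ and the signs $\varepsilon,\varepsilon'$ are known, and $k$ determines $S$. The trace zero parts of our two eigenvalues are $\varepsilon(\eta_0\pm\eta_k)$. The norms of $\eta_0\pm\eta_k$ are $\{-8,0\}$ for $k=0$, and are $\{1,9\}$ and $\{1,-9\}$ for the other two values of $k$. Thus $k$ is determined.
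\end{proof}

\section{Switching}

The following operation is in the spirit of the switching of Godsil and McKay \cite{gm}, and has the advantage of producing Cayley graphs.

\begin{lemma}
Let $H\subset G$ be a subgroup, and let $B$ be a connection set which is a union of double cosets of $H$. Let $R,R'$ be cospectral connection sets, disjoint from $B$, such that in the group ring we have:
$$HR=RH=R'H=HR'$$
Then $R\cup B$ and $R'\cup B$ are cospectral.
\end{lemma}

\begin{proof}
The idempotent $e=H/|H|$ commutes with $R,R'$, and satisfies $eB=Be=B$ and $Re=R'e$. So a word in $R,B$ containing $B$ is unchanged when $R$ is replaced by $R'$. For every $k\geq1$ this gives:
$$(R+B)^k-R^k=(R'+B)^k-R'^k$$

We conclude by taking traces in the regular representation.
\end{proof}

\begin{proposition}
The following groups are not rigid.
\begin{enumerate}
\item $\Z_{\ell mj}$, where $\ell,j\geq2$, and $m$ is $8$, $9$ or a prime $\geq5$.
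\item $K\times\Z_m$, where $m\geq5$ is prime, and $|K|$ is composite and prime to $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose a cyclic subgroup $L=\langle g\rangle$ of order $\ell m$, its subgroup $H$ of order $\ell$, and a connection set $B$, as follows.
\begin{enumerate}
\item We take $g=j$. We put $B=\{\pm1\}+H$ if $j=2$, and $B=\{\pm1,\pm(1+j)\}+H$ if $j\geq3$.
\item We take $g=(h,2)$, with $h\in K$ of prime order $\ell$. We put $B=(K-\langle h\rangle)\times\{\pm1\}$.
\end{enumerate}

In each case $B$ is a union of double cosets of $H$, disjoint from $L$. On $L-H$, the coefficients of $B^2$ are equal to a constant $c>0$ on $gH\cup g^{-1}H$, and vanish elsewhere.

Let $k=\lfloor(m-1)/2\rfloor$, let $u$ be a unit modulo $\ell m$ with $u\not\equiv\pm1$ modulo $m$, and put:
$$R=\{g^x\mid 1\leq|x|\leq k\},\qquad R'=\{g^{ux}\mid1\leq|x|\leq k\}$$

These sets have isomorphic graphs, and both map bijectively onto the set of elements of order greater than $2$ in $L/H$. By Lemma 3.1, $S=R\cup B$ and $T=R'\cup B$ are cospectral.

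We now count triangles. For $s\in B$, the number $t_S(s)$ is a coefficient of $RB+BR+B^2$, so it equals $t_T(s)$. For $s\in R$ we have $t_S(s)=t_R(s)+c$ if $s\in g^{\pm1}H$, and $t_S(s)=t_R(s)$ otherwise. The same holds for $T$ and $R'$. Finally, since $3k<\ell m$, for $1\leq|x|\leq k$ we have:
$$t_R(g^x)=t_{R'}(g^{ux})=2k-1-|x|$$

Let $x\in\{2,\ldots,k\}$ be the solution of $ux\equiv\pm1$ modulo $m$. We obtain
$$\Delta(S)-\Delta(T)=4c\,\big(t_R(g)-t_R(g^x)\big)=4c(x-1)$$
which is nonzero, so the graphs are not isomorphic.
\end{proof}

The next construction accounts for the safe primes.

\begin{proposition}
If $p,q$ are primes and $p\notin\mathcal P$, then $\Z_{pq}$ is not rigid.
\end{proposition}

\begin{proof}
We have $p\geq13$, and there is a subgroup $E$ strictly between $\{\pm1\}$ and $\Z_p^*$. Let $H$ be the kernel of $\Z_{pq}\to\Z_p$, and let $B$ be the preimage of $\{\pm a\}$, where $a\in\Z_p^*-E$.

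We claim that there is a connection set $R$, mapping bijectively onto $E$, such that every unit preserving $R$ is $\pm1$ modulo $p$.

If $q\neq p$, we lift $\pm1$ to multiples of $q$, and the other pairs in $E$ to non-multiples of $q$. If $q=p$, let $\tilde E\subset\Z_{p^2}^*$ be the subgroup of order $|E|$, and form $R$ from $\tilde E$ by replacing $\pm1$ with $\pm(1+p)$. A unit preserving $R$ has order dividing $|R|$, so it lies in $\tilde E$, and it must preserve $\{\pm(1+p)\}$. This proves the claim.

Let $u$ be a unit mapping into $E-\{\pm1\}$. By Lemma 3.1, $S=R\cup B$ and $T=uR\cup B$ are cospectral. No unit $v$ satisfies $T=vS$. Indeed, $B$ is the union of the cosets of $H$ contained in either set, so we would have $vB=B$ and $vR=uR$. The first equality gives $v\equiv\pm1$ modulo $p$, and the second one then contradicts the claim.

For $q\neq p$ we conclude by Theorem 1.1.

Let $q=p$. In either graph, two vertices in the same coset of $H$ have at least $2p$ common neighbors. By expanding $(B+R)^2$, we see that two vertices in different cosets have at most $p+4+|E|<2p$ of them. So an isomorphism permutes the cosets of $H$. It then preserves the coloring of the edges according to whether they come from $B$ or not, because the former are those lying between completely joined cosets.

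The edges of the second color form a connected graph of valency $|E|<p$. By Lemma 1.1 some isomorphism normalizes the translations, hence is of the form $x\mapsto vx+b$. This gives $T=vS$, a contradiction.
\end{proof}

\begin{proposition}
The group $\Z_{24}$ is not rigid.
\end{proposition}

\begin{proof}
We apply Lemma 3.1 with $H=\{0,12\}$, and with the following sets:
$$B=\{\pm1,\pm11\},\qquad R=\{\pm2,\pm3\},\qquad R'=7R=\{\pm10,\pm3\}$$

In both graphs each edge lies in $2$ or $4$ triangles. The edges lying in $4$ triangles have differences $\{\pm1,\pm2\}$ for $R\cup B$, and $\{\pm10,\pm11\}$ for $R'\cup B$. The first of these subgraphs contains a triangle, and the second does not.
\end{proof}

\section{Non-cyclic groups}

We begin with vector spaces. The first assertion below is from \cite{ajj}. The second one uses a well-known pair of matroids having the same Tutte polynomial, see \cite{bo}.

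\begin{proposition}
The following groups are not rigid.
\begin{enumerate}
\item $\Z_p^2$, for a prime $p\geq7$.
\item $\F_Q^3$, for a prime power $Q\geq7$. In particular, $\Z_2^9$, $\Z_3^6$ and $\Z_5^6$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $k$ points in a projective space over $\F_Q$, let $S$ consist of the nonzero vectors lying over them. A linear form vanishing at exactly $i$ of the points gives the eigenvalue $Qi-k$.

(1) All sets of $4$ points on the projective line give the same spectrum. The sets $\{0,\infty,1,-1\}$ and $\{0,\infty,1,c\}$, with $c\notin\{0,1,-1,2,1/2\}$, are not projectively equivalent, and we apply Theorem 1.1.

(2) Take two lines in the projective plane, meeting at $o$. The first configuration consists of three points on each line, different from $o$. The second one consists of $o$, two further points on each line, and a sixth point outside the six lines spanned by these five. Such a point exists because $Q^2+Q+1>6(Q+1)$.

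In both cases there are $2$ lines containing exactly three points, $9$ containing exactly two, and $6(Q+1)-24$ containing exactly one. So the graphs are cospectral.

If $s$ lies over a point belonging to $r$ three-point lines, then $t_S(s)=Q-2+2r$. This is constant for the first configuration only, so the graphs are not isomorphic.
\end{proof}

We turn now to the non-abelian groups of order $pq$. As in Babai's treatment of dihedral groups \cite{b2}, we use two sets having the same differences. They are of the classical form $U+V$ and $U-V$, see \cite{rs}. For odd $q$ the spectrum also involves a product of $q$ Fourier coefficients, and $V$ has to be chosen so as to preserve it.

\begin{proposition}
Let $p\geq149$ and $q\mid p-1$ be primes. Then the non-abelian group of order $pq$ is not rigid.
\end{proposition}

\begin{proof}
The dihedral group of order $2p$ has two cospectral non-isomorphic Cayley graphs for every prime $p\geq13$, by Theorem 1.3 of \cite{ajj}. So let $q$ be odd, and let $h\in\Z_p^*$ have order $q$. The group law on $\Z_p\times\Z_q$ is:
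$$(x,i)(y,j)=(x+h^iy,i+j)$$

For $D\subset\Z_p$ let $X_D$ be the Cayley graph having edges $(x,i)\sim(x+h^id,i+1)$, with $d\in D$. Fourier transform in $x$ splits its adjacency matrix into Hermitian $q\times q$ blocks, one for each $p$-th root of unity $w$. Such a block is supported on a $q$-cycle, with entries $D(w^{h^i})$ along the cycle. Its characteristic polynomial depends only on the absolute values of these entries, and on their product.

Let $C=\{0,1,c\}$, where $c\neq0,1$ is chosen so that:
$$(C-C)\cap h(C-C)=\{0\},\qquad (c^2-c+1)(c+1)(c-2)(2c-1)\neq0$$

Since $h\neq\pm1$, the first condition excludes at most $12$ values of $c$, so this is possible. Put $V=C-hC$ and $U=aC$, where $a\neq0$ is chosen so that:
$$(U-U)\cap(V-V)=\{0\},\qquad a^2+1+h^2\neq0$$

The set $V-V$ has at most $48$ nonzero elements, so at most $1+3\cdot48+2=147$ values of $a$ are excluded, and this is possible too.

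The sums $D=U+V$ and $D'=U-V$ are direct, and have $27$ elements. We have $D(w)=U(w)V(w)$ and $D'(w)=U(w)\overline{V(w)}$, and the following product is real:
$$\prod_iV(w^{h^i})=\prod_iC(w^{h^i})\,\overline{C(w^{h^{i+1}})}$$

Thus $X_D$ and $X_{D'}$ are cospectral.

Assume that they are isomorphic. They are connected, of valency $54<p$, so by Lemma 1.1 there is an isomorphism of the form $(x,i)\mapsto(vx+b_i,\tau(i))$. By looking at the edges between the layers $0$ and $1$, we get $D'=uD+b$, for some $u\neq0$ and $b$.

For a subset of $\Z_p$ let $m_k\in\Z_p$ be the central moments of its uniform distribution, and consider the cumulants:
$$\kappa_2=m_2,\qquad\kappa_3=m_3,\qquad\kappa_5=m_5-10m_2m_3$$

Each $\kappa_k$ is invariant under translations, homogeneous of degree $k$, and additive over direct sums. For the set $C$ their values are
$$\kappa_2=\frac29(c^2-c+1),\qquad\kappa_3=\frac1{27}(c+1)(c-2)(2c-1),\qquad\kappa_5=-\frac{15}2\kappa_2\kappa_3$$
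and these are nonzero. Since $\kappa_2(D)=\kappa_2(D')=(a^2+1+h^2)\kappa_2(C)$, we get $u=\pm1$.

Now choose $k\in\{3,5\}$ different from $q$. The equality $\kappa_k(D')=\pm\kappa_k(D)$ reads:
$$a^k-(1-h^k)=\pm\big(a^k+(1-h^k)\big)$$

This gives $h^k=1$ or $a=0$, a contradiction.
\end{proof}

\section{Random circulant graphs}

In this section $n$ is large, and $S\subset\Z_n$ is chosen uniformly among all connection sets. We write $\zeta=\zeta_n$, and $w,w'$ denote $n$-th roots of unity. We call $w$ large if $w^2$ has order at least $n^{1/10}$. Congruences are taken in $\Z[\zeta]$, and we refer to \cite{ws} for basic facts on cyclotomic fields.

\begin{lemma}
With probability $1-O(n^{-1/2})$, the following hold.
\begin{enumerate}
\item $|S(1)-n/2|\leq n^{3/5}$, and $|S(w)|\leq n^{3/5}$ for all $w\neq1$.
\item If $n$ is even, the number of odd elements of $S$ is not $n/4$.
\item For every large $w$, every $w'\neq w^{\pm1}$ and every prime $\ell\mid n$, we have $S(w)\not\equiv S(w')$ modulo $c\ell$. Here $c=2$ if $\ell=2$ and $w'=-w^{\pm1}$, and $c=1$ otherwise.
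\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $\{\pm s\}$ belong to $S$ independently, with probability $1/2$. So (1) follows from Hoeffding's inequality, and (2) from the usual bound on binomial coefficients.

For (3), fix $w,w',\ell$. Let $I$ be the image of the following map, defined on the integer-valued functions on $\Z_n$ which are invariant under $s\mapsto-s$:
$$X\mapsto\frac{X(w)-X(w')}c\in\Z[\zeta]/\ell$$

We can choose pairs $\{\pm s\}$ whose images form a basis of the $\F_\ell$-vector space $I$. By conditioning on the other pairs, we see that $S$ maps to $0$ with probability at most $2^{-\dim I}$.

Put $\theta=w+w^{-1}$, $\theta'=w'+w'^{-1}$ and $\delta=(\theta-\theta')/c$. For any integer polynomial $F$ we have:
$$\delta F(\theta)=\frac{\theta F(\theta)-\theta'F(\theta')}c-\theta'\,\frac{F(\theta)-F(\theta')}c$$

Thus the image of $\delta\,\Z[\theta]$ modulo $\ell$ lies in $I+\theta'I$. On the other hand:
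$$\theta-\theta'=w^{-1}(1-ww')(1-w/w')$$

Consider a valuation above $\ell$, normalized so that $\ell$ has valuation $1$. For a root of unity $\rho\neq1$, the valuation of $1-\rho$ is $1/\varphi(\ell^a)$ if $\rho$ has order $\ell^a$, and is $0$ if its order is not a power of $\ell$. The product of the roots $ww'$ and $w/w'$ is $w^2$, so one of them has order at least $n^{1/20}$, and contributes at most $1/4$. The other one contributes at most $1/2$, unless it is $-1$ and $\ell=2$, in which case its contribution is cancelled by $c$. So $\delta$ has valuation at most $3/4$.

Let $d$ be the order of $w$. The ring $\Z[\theta]$ is the ring of integers of a field of degree $\varphi(d)/2$. By the above, the ideal $J=\{x\in\Z[\theta]\mid\delta x\equiv0\bmod\ell\}$ satisfies $J^4\subset\ell\,\Z[\theta]$, so its index is at least $\ell^{\varphi(d)/8}$. This gives:
$$\dim I\geq\varphi(d)/16$$

We have $\varphi(d)\geq\sqrt{d/2}$ and $d\geq n^{1/10}$. Since there are at most $n^3$ triples $(w,w',\ell)$, the result follows.
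\end{proof}

\begin{theorem}
With probability $1-O(n^{-1/2})$, every connection set $T\subset\Z_n$ cospectral with $S$ is of the form $uS$, with $u$ a unit.
\end{theorem}

\begin{proof}
Let $S$ be as in Lemma 5.1, and let $T$ be cospectral with $S$. By (3), for large $w$ the eigenvalue $S(w)$ has multiplicity exactly $2$.

When $n$ is even, let $T^*$ be obtained from $T$ by replacing its set of odd elements with the complementary set of odd elements. This is a Seidel switching, and we have:
$$T^*(w)=T(-w)\ \hbox{ for }w\neq\pm1,\qquad T^*(\pm1)=T(\mp1)\pm n/2$$

We call variants of $T$ the sets $uT$ and, for even $n$, the sets $uT^*$. Every variant $U$ satisfies (1), and the numbers $U(w)$ with $w\neq\pm1$ form a part of the spectrum of $S$, counted with multiplicities. We will show that $S$ is a variant.

We use the fact that, modulo a prime $\ell$, the cyclotomic polynomial $\Phi_{d\ell^a}$ is a power of $\Phi_d$. Thus for $a\geq1$ its value at a root of order $d$ is divisible by $\ell$.

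First, $S(\zeta)$ has degree $\varphi(n)/2$, and equals $T(w)$ for some $w$. The order $d$ of $w$ must satisfy $\varphi(d)=\varphi(n)$, so $w$ or $-w$ has order $n$. Hence some variant satisfies $U(\zeta)=S(\zeta)$.

Next, let $n$ be even, and put $w=\zeta^2$. We claim that we can also arrange $U(w)=S(w)$. Since $\Phi_n$ divides $U-S$, we have:
$$U(-w)\equiv U(w)\equiv S(w)\pmod2$$

By (3), both $U(w)$ and $U(-w)$ belong to $\{S(w),S(-w)\}$, and they are distinct because of the multiplicities. Assume that $U(-w)=S(w)$. Then $U-S$ does not vanish at $-w$, so $-w$ is not of order $n$, which means that $4\mid n$. The variant $(1+n/2)U^*$ then agrees with $S$ at both $\zeta$ and $w$, and this proves the claim.

We claim now that $X=U-S$ vanishes at all large roots. If not, choose a large $w$ with $X(w)\neq0$, of maximal order $d$. Then $n/d\geq3$, so $n/d$ has a divisor $m$ which is an odd prime or $4$. By maximality, $X$ is divisible by $\Phi_{dm}$ in the first case, and by $\Phi_{2d}\Phi_{4d}$ in the second. In both cases:
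$$U(w)\equiv S(w)\pmod m$$

But $U(w)=S(w')$ for some $w'$, and (3) gives $w'=w^{\pm1}$. So $X(w)=0$, a contradiction.

There are at most $2n^{1/5}$ roots which are not large, and by (1) we have $|X(w)|\leq2n^{3/5}$ at each of them. By Fourier inversion the coefficients of $X$ have absolute value at most $4n^{-1/5}<1$. Thus $X=0$, and $S$ is a variant.

If $S=uT^*$, then $|T^*|=|S|=|T|$. So $T^*$, and hence $S$, has exactly $n/4$ odd elements, which is excluded by (2). Thus $S=uT$.
\end{proof}

\section{The main result}

We can now determine the rigid cyclic groups.

\begin{theorem}
Cospectral circulant graphs on $n$ vertices are always isomorphic if and only if one of the following holds.
\begin{enumerate}
\item $n$ is prime.
\item $n=pq$ with $p,q\in\mathcal P$, not necessarily distinct.
\item $n\in\{1,8,12,16,18,27\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Propositions 2.1 and 2.2. Conversely, assume that $\Z_n$ is rigid.

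If $n$ has a prime factor $p\geq5$, then $n/p$ is $1$ or a prime, by Proposition 3.1. In the second case both prime factors lie in $\mathcal P$, by Proposition 3.2.

Otherwise $n=2^a3^b$. By Proposition 3.1, if $8\mid n$ then $n\in\{8,16,24\}$, and if $9\mid n$ then $n\in\{9,18,27\}$. In the remaining case $n$ divides $12$. The value $24$ is excluded by Proposition 3.3, and all the other values are in our list.
\end{proof}

\begin{theorem}
A rigid group whose order has a prime factor $p\geq149$ is cyclic. There are only finitely many other rigid groups.
\end{theorem}

\begin{proof}
We use Proposition 1.1 throughout, along with standard facts from \cite{gr}. Let $G$ be rigid, and assume that the largest prime factor $p$ of $|G|$ is at least $149$.

A Sylow $p$-subgroup $P$ has no quotient $\Z_p^2$, by Proposition 4.1, so it is cyclic. Assume that its normalizer does not centralize it. Then for some prime $q\neq p$ there is an element $g$ of $q$-power order inducing on $P$ an automorphism of order $q$. The quotient $P\langle g\rangle/P^p\langle g^q\rangle$ is non-abelian of order $pq$, contradicting Proposition 4.2.

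By Burnside's transfer theorem we therefore have $G=K\rtimes P$, with $|K|$ prime to $p$. For a prime $\ell$ dividing $|K|$, the number of Sylow $\ell$-subgroups of $K$ is prime to $p$, so $P$ normalizes one of them. Let $\Z_\ell^r$ be its Frattini quotient. By Proposition 4.1 we have $r\leq8$ for $\ell=2$, $r\leq5$ for $\ell=3,5$, and $r=1$ for $\ell\geq7$.

The prime factors of $|GL_r(\F_\ell)|$ are thus at most $127$ when $\ell\leq5$, and less than $\ell<p$ otherwise. So $P$ acts trivially on the Frattini quotient, and by coprimality it centralizes the Sylow subgroup. These subgroups generate $K$, so $G=K\times P$. By Proposition 3.1 the order of $K$ is $1$ or a prime, and $G$ is cyclic.

For the second assertion, it is enough to bound the order of a rigid $\ell$-group $M$, for each prime $\ell<149$. A maximal abelian normal subgroup $A\subset M$ has rank at most $8$ by Proposition 4.1, and exponent at most $\ell^4$ by Theorem 6.1. It is its own centralizer, so $|M|\leq|A|\cdot|{\rm Aut}(A)|$ is bounded.
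\end{proof}

We end with the question in \cite{ajj}. Recall that $G$ is Cay-DS if any Cayley graph, of any group, which is cospectral with a Cayley graph of $G$, is isomorphic to it.

\begin{theorem}
With finitely many exceptions, a Cay-DS group is cyclic, of prime order or of order $pq$ with $p\geq q$ in $\mathcal P$. Conversely, these cyclic groups are Cay-DS, except possibly those of order $pq$ with $q\mid p-1$.
\end{theorem}

\begin{proof}
A Cay-DS group is rigid, so the first assertion follows from Theorems 6.1 and 6.2. If the order is prime, or is $pq$ with $p>q$ and $q\nmid p-1$, then every group of this order is cyclic, and Theorem 6.1 gives the converse.

It remains to consider cospectral sets $S\subset\Z_{p^2}$ and $T\subset\Z_p^2$, with $p\in\mathcal P$. Here $S(\zeta_{p^2})$ lies in $\Q(\zeta_p)$. The numbers $\zeta_{p^2}^i$ with $0\leq i<p$ are linearly independent over this field, so every fiber of $\Z_{p^2}\to\Z_p$ over a nonzero point is full or empty for $S$.

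The eigenvalue $\lambda_p(S)$ occurs for $T$ at a nontrivial character. Since $|T|=|S|$, there is a surjection $\Z_p^2\to\Z_p$ for which the fiber sums of $T$ are given by $S_p$. So the fibers over nonzero points are full or empty for $T$ as well.

The graph of $T$ is thus obtained from a circulant graph of order $p$ by substituting another one for each vertex. Such a graph is circulant, and Theorem 6.1 applies.
\end{proof}

\end{document}
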